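\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\var{\mathbb{V}\mathrm{ar}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\T{{\mathcal T}}
\def\Ent{{\mathsf H}}
\def\Inf{{\mathsf I}}
\def\bg{{\mathbf g}}
\def\bs{{\mathbf s}}
\def\bt{{\mathbf t}}
\def\bm{{\mathbf m}}
\def\eps{\varepsilon}

\title{Asymptotic normality of sifted integers in short intervals\\
through factorial cumulants and sums of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for the number of integers in a random
interval of length $h$ which survive sieving by pairwise coprime moduli. The
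moduli may vary with $h$, and the variance may be smaller than every power of
$h$. Large moduli are handled by factorial cumulants and a partition identity,
small ones by a new entropy bound for vanishing sums of fractions. It follows
that, for arbitrary $q$, the number of integers coprime to $q$ is
asymptotically normal as soon as its mean diverges and
$\log\log h\le(e^{-\gamma}-\eps)q/\varphi(q)$. The constant $e^{-\gamma}$ is
best possible. For primorial $q$ we reach all $h=q^{o(1)}$. We also treat rough
numbers and $\B$--free integers.
\end{abstract}

\section{Introduction}

Counts of sifted integers in short intervals are among the basic sums of
dependent indicators in number theory. The classical example is the number $S$
of integers coprime to $q$ in $(x,x+h]$, where $x$ is uniform modulo $q$. Its
mean is $h\theta$, with $\theta=\varphi(q)/q$. Its variance $\sigma^2$ was
computed by Hausman and Shapiro \cite{hs}, and may be far smaller than the
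mean. Hooley \cite{ho} found the Poisson behaviour which prevails when
$\theta\to0$ and $h\theta$ is bounded. It is natural to ask for which longer
intervals $S$ is asymptotically normal.

The known answers come from the method of moments. Put $V=\sigma^2/\theta^2$.
Building on the work of Montgomery and Vaughan \cite{mv}, Montgomery and
Soundararajan \cite[Theorem~1]{ms} proved that the $k$th moment of
$(S-h\theta)/\theta$ is that of ${\cal N}(0,V)$, up to an error
$O_k(h^{k/2-1/(7k)}\theta^{-2^k-k/2})$. Bloom and Kuperberg \cite{bk} obtained
near--optimal upper bounds for the odd moments in terms of $h\theta$. These
estimates are not relative to the variance, and they identify all limiting
moments only when $V\ge h^{1-o(1)}$. For $q=\prod_{p\le y}p$ this confines $h$
to the range $\log h=y^{o(1)}$. On the other hand, Gorodetsky \cite{g}
determined the variance for these moduli throughout the range
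$y\ge(2+\eps)\log h$, and left the higher moments for future work. For a fixed
sieving set, such as the squares of primes, normality was proved by Gorodetsky,
Mangerel and Rodgers \cite{gmr} under a regularity assumption which makes the
variance $h^{\alpha+o(1)}$ with a fixed $\alpha\in(0,1)$.

In this paper we bound the cumulants of $S$ in terms of its actual variance,
uniformly over all sets of pairwise coprime moduli (Theorem~\ref{main}). In
particular, whenever $h\to\infty$ and
\[
\frac{\log V}{\log h/\log\log h}\to\infty,
\]
the count is asymptotically normal if and only if its mean diverges. In
Section~\ref{sec:appl} this is turned into statements with no assumption on the
variance. For arbitrary $q$, normality holds when $h\theta\to\infty$ and
$\log\log h\le(e^{-\gamma}-\eps)/\theta$, and the constant $e^{-\gamma}$ is
sharp. For $q=\prod_{p\le y}p$ it holds when $h\theta\to\infty$ and
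$\log h=o(y)$, that is, for all $h=q^{o(1)}$. We also obtain a limit theorem
for rough numbers up to $X$, and one for $\B$--free integers with no regularity
assumption. We do not know whether $\sigma\to\infty$ alone is sufficient. For
primorials, the range which remains open is $\log h\asymp y$.

Our starting point is the method of Bobecka, Hitczenko, L\'opez-Bl\'azquez,
Rempa\l a and Weso\l owski \cite{bhlrw}. They showed that if the logarithm of
the $i$th factorial moment has an expansion whose $j$th coefficient is a
polynomial of degree $j+1$ in $i$, then a partition identity forces the
factorial cumulants to be small. The moduli exceeding $2h$ contribute a factor
of exactly this form. The criterion of \cite{bhlrw} requires
$\E\,S=o(\sigma^3)$, which may fail here, so we use the method conditionally on
the remaining moduli. This removes the large moduli, however many there are,
without any loss in $\theta$. (Large and small primes are also treated
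separately in \cite{mv}.)

The small moduli lead to the equation $\sum_i a_i/r_i\in\Z$. The second
ingredient of the paper is a bound for its non--diagonal solutions which
remains effective when the denominators come from an arbitrarily sparse set
(Proposition~\ref{count}). To our knowledge this bound is new.

\section{Factorial cumulants}\label{sec:fac}

Write $[J]=\{1,\ldots,J\}$. The cumulants of a real sequence
$\underline a=(a_i)_{i\ge1}$ are defined by
$a_J=\sum_{\cal P}\prod_{B\in\cal P}\kappa_{|B|}(\underline a)$, where
$\cal P$ runs over the set partitions of $[J]$. Explicitly,
\[
\kappa_J(\underline a)=\sum_{\pi\subset J}D_\pi\prod_{i=1}^Ja_i^{m_i},
\qquad
D_\pi=\frac{(-1)^{m-1}(m-1)!\,J!}{\prod_i m_i!\,(i!)^{m_i}}.
\]
Here $\pi\subset J$ means that $\pi=(m_1,\ldots,m_J)$ is a vector of
non--negative integers with $\sum_i im_i=J$, and $m=\sum_im_i$. The moments of
a random variable $S$ give its cumulants $\kappa_J(S)$. Its factorial moments
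$\E(S)_i=\E\,S(S-1)\cdots(S-i+1)$ give its factorial cumulants $f_J(S)$. The
two are linked by the Stirling numbers of the second kind:
\begin{equation}\label{stir}
\kappa_J(S)=\sum_{j=1}^JS_2(J,j)f_j(S).
\end{equation}

Let $H_\pi(s)=\sum_ii^sm_i$. The identity of \cite[Proposition~3.1]{bhlrw}
states that for $J\ge2$ and positive integers $s_1,\ldots,s_I$,
\begin{equation}\label{ident}
\sum_{\pi\subset J}D_\pi\prod_{\nu=1}^IH_\pi(s_\nu)=0
\qquad\mbox{if}\quad\sum_{\nu=1}^I(s_\nu-1)\le J-2.
\end{equation}
Since $H_\pi(1)=J$, this includes $\sum_{\pi\subset J}D_\pi=0$. We also need
the standard formula for the termwise product of two sequences,
\begin{equation}\label{prod}
\kappa_J(\underline a\,\underline a')
=\sum_{{\cal P}\vee{\cal Q}=\{[J]\}}\;
\prod_{B\in\cal P}\kappa_{|B|}(\underline a)
\prod_{B\in\cal Q}\kappa_{|B|}(\underline a').
\end{equation}
It is obtained by multiplying the expansions of $a_J$ and $a_J'$ and grouping
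the terms according to the join ${\cal P}\vee{\cal Q}$. In every term of
\eqref{prod} we have $|{\cal P}|+|{\cal Q}|\le J+1$, because the blocks are the
vertices of a connected graph with $J$ edges.

We now fix the model. Let $\B$ be a finite or infinite set of pairwise coprime
integers $b\ge2$ with $\sum_b1/b<\infty$, and let $h$ be a positive integer.
Let $\xi_b$, $b\in\B$, be independent, with $\xi_b$ uniform modulo $b$. Put
\[
S=\#\{n\in[h]:\ \xi_b+n\not\equiv0\ (\mathrm{mod}\ b)\ \mbox{ for all }b\in\B\},
\]
\[
\theta=\prod_{b\in\B}\Big(1-\frac1b\Big),\qquad
\sigma^2=\var\,S,\qquad V=\sigma^2/\theta^2 .
\]
Then $\E\,S=h\theta$. If $\B$ is the set of prime factors of $q$, this is the
variable from the Introduction. Let $S_0$, $\theta_0$, $\sigma_0$ be the same
quantities for $\B_0=\{b\in\B:b\le2h\}$, and let $\theta_1=\theta/\theta_0$.
Implied constants never depend on $\B$ or $h$ unless stated otherwise. They may
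depend on the order of the cumulant under consideration.

Any $i$ distinct elements of $[h]$ are distinct modulo every $b>2h$. Hence
\begin{equation}\label{cond}
\E\big((S)_i\,|\,S_0=n\big)=(n)_i\,z_i,\qquad
z_i=\prod_{b>2h}\Big(1-\frac ib\Big).
\end{equation}
Let $K_J(n)$ be the $J$th cumulant of $S$ given $S_0=n$, where $0\le n\le h$.
Then $K_1(n)=n\theta_1$ and $K_2(n)=n(\theta_1-z_2)-n^2(\theta_1^2-z_2)$. From
$1/\theta_1=\prod_{b>2h}(1+\frac1{b-1})$ we get
\begin{equation}\label{sumb}
\theta_1\sum_{b>2h}\frac1{b-1}\le1-\theta_1 .
\end{equation}
As $z_2/\theta_1^2=\prod_{b>2h}(1-(b-1)^{-2})$, it follows that
$0\le\theta_1^2-z_2\le\theta_1(1-\theta_1)/(2h)$. Thus
$K_2(n)\ge\frac12n\theta_1(1-\theta_1)$, and so
\begin{equation}\label{varlow}
\sigma^2\ge\theta_1^2\sigma_0^2+\tfrac12h\theta(1-\theta_1).
\end{equation}

\begin{prop}\label{large}
Let $J\ge2$ and $h\ge2J$. Then $K_J(n)=\sum_{l=1}^Jk_{J,l}\,n^l$, where the
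coefficients do not depend on $n$ and satisfy
$|k_{J,l}|\ll\theta_1(1-\theta_1)h^{1-l}$.
\end{prop}

\begin{proof}
Let $\eta=h\sum_{b>2h}b^{-2}$. Then $\eta\le1$, and
$\theta_1\eta\le1-\theta_1$ by \eqref{sumb}. For $i\le J$ we have
\[
z_i=\theta_1^i\exp\Big(-\sum_{j\ge1}\gamma_j\frac{i^{j+1}-i}{h^j}\Big),
\qquad
\gamma_j=\frac{h^j}{j+1}\sum_{b>2h}b^{-j-1}\in[0,\eta].
\]
Consequently $\kappa_J(\underline z)=\theta_1^J\,\Phi(1/h)$, where
\[
\Phi(t)=\sum_{\pi\subset J}D_\pi
\exp\Big(-\sum_{j\ge1}\gamma_j\big(H_\pi(j+1)-H_\pi(1)\big)t^j\Big).
\]
Since $H_\pi(j+1)\le J^{j+1}$, on the disc $|t|\le1/(2J)$ each exponent is
analytic and has modulus at most $\eta J$. Together with $\sum_\pi D_\pi=0$
this gives $|\Phi(t)|\ll\eta$ on the disc. The coefficient of $t^l$ in $\Phi$
is a linear combination of sums of the form \eqref{ident} with
$\sum_\nu(s_\nu-1)\le l$. It therefore vanishes for $l\le J-2$. By the Schwarz
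lemma,
\begin{equation}\label{zeta}
|\kappa_J(\underline z)|\ll\theta_1^J\,\eta\,h^{1-J}.
\end{equation}
The same bound holds for every order between $2$ and $J$, while
$\kappa_1(\underline z)=\theta_1$.

The $j$th cumulant of the sequence $((n)_i)_{i\ge1}$ is $(-1)^{j-1}(j-1)!\,n$.
Apply \eqref{prod} to \eqref{cond}, with $\underline a'=\underline z$. The term
in which $\cal Q$ consists of singletons is
$(-1)^{J-1}(J-1)!\,n\theta_1^J$. This is the $J$th factorial cumulant of the
binomial law $b(n,\theta_1)$. By \eqref{zeta}, every other term is
$n^{|\cal P|}$ times a coefficient of size
\[
O\big(\theta_1^J\eta\,h^{|{\cal Q}|-J}\big)
=O\big(\theta_1(1-\theta_1)h^{1-|\cal P|}\big).
\]
The same description applies to the conditional factorial cumulants of orders
$2,\ldots,J-1$, and the first one is $n\theta_1$. By \eqref{stir}, $K_J(n)$ is
the $J$th cumulant of $b(n,\theta_1)$ plus a polynomial of the required form.
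The binomial cumulant is $n$ times a polynomial in $\theta_1$ which vanishes at
$0$ and $1$, so it has the required form as well.
\end{proof}

This reduces the problem to the small moduli.

\begin{prop}\label{reduce}
Let $k\ge3$, $\sigma\ge1$ and $0\le\delta\le1$. Assume that
$\theta_1^j|\kappa_j(S_0)|\le\delta\sigma^j$ for $3\le j\le k$. Then
\[
|\kappa_k(S)|\le\big(\delta+O(1/\sigma)\big)\sigma^k .
\]
\end{prop}

\begin{proof}
If $h<2k$ then $\kappa_k(S)=O(1)$, so let $h\ge2k$. By the law of total
cumulance \cite{br},
\[
\kappa_k(S)=\sum_{\cal P}\kappa\big(K_{|B|}(S_0):B\in{\cal P}\big),
\]
where $\cal P$ runs over the set partitions of $[k]$ and $\kappa$ is the joint
cumulant. The partition into singletons contributes
$\theta_1^k\kappa_k(S_0)$. By Proposition~\ref{large} and \eqref{varlow}, the
partition with one block contributes
$\E\,K_k(S_0)\ll h\theta(1-\theta_1)\ll\sigma^2$.

Now let $\cal P$ have $m$ blocks, $2\le m\le k-1$. Each $K_J$ with $J\le k$ is
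Lipschitz on $[0,h]$ with constant $O(\theta_1)$. A joint cumulant of order at
least $2$ is unchanged by adding constants to its arguments. Thus H\"older's
inequality bounds the term by $O(\theta_1^m\E|S_0-\E\,S_0|^m)$. By the
assumption and \eqref{varlow}, the $j$th cumulant of $\theta_1S_0$ is at most
$\sigma^j$ in absolute value for $2\le j\le k$. Hence its $j$th central moment
is $O(\sigma^j)$ for $j\le k$. Taking for $j$ the even one of $m$ and $m+1$, we
find that the term is $O(\sigma^m)=O(\sigma^{k-1})$.
\end{proof}

\section{Sums of fractions}\label{sec:frac}

Let $\D$ be the set of finite products of distinct elements of $\B$, including
$1$, and let $\D_0$ be the corresponding set for $\B_0$. For $r\in\D$ let
$\omega(r)$ be the number of factors, and let $\lambda_r=\|h/r\|$ be the
distance from $h/r$ to the nearest integer. Our losses will be measured by
\begin{equation}\label{defL}
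L=2^u\log(8h),\qquad u=\max\{\omega(r):\ r\in\D,\ r\le2h\}.
\end{equation}
Note that $L\ge2$. The elements of $\B$ have distinct least prime factors, so
Mertens' theorem gives, for every fixed $z>0$,
\begin{equation}\label{mert}
\sum_{r\in\D_0}\frac{z^{\omega(r)}}r
=\prod_{b\in\B_0}\Big(1+\frac zb\Big)\le L^{O(1)},
\qquad\frac1{\theta_0}\le L^{O(1)}.
\end{equation}
Throughout this section $k\ge3$ is fixed. We begin with a divisor bound, proved
by the device of van der Corput and Landreau \cite{la}.

\begin{lem}\label{div}
Let $A\ge A'\ge1$, and let $s,s'\in\D_0$ be at most $hA$. Consider the triples
$(a,a',t)$ with $|a|\le A$, $|a'|\le A'$ and $t\in\D_0$ coprime to $ss'$, such
that $as'+a's$ is a non--zero multiple of $t$. Counted with weight
$2^{k\omega(t)}$, their number is at most $L^{O(1)}AA'$.
\end{lem}

\begin{proof}
Put $z=1+2^k$ and $B=\max(A,2h)$. Given $a,a'$ with $as'+a's\ne0$, let $n$ be
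the product of those $b\in\B_0$ which divide $as'+a's$ and are coprime to
$ss'$. The total weight of the possible $t$ is $z^{\omega(n)}$, and
$n\le2hA^2\le B^3$. Split the factors of $n$ greedily into successive groups,
each with product at most $B$. Two successive groups have product greater than
$B$, so there are at most five groups. Hence $\omega(n)\le5\omega(d)$ for some
$d\in\D_0$ with $d\mid n$ and $d\le B$.

If $B=2h$ then $\omega(d)\le u$, and we are done. If $B=A$, fix $a'$. For each
$d\le A$ coprime to $s'$, at most $3A/d$ values of $a$ satisfy
$d\mid as'+a's$. The sum over $a$ is therefore at most
$3A\sum_dz^{5\omega(d)}/d$, and \eqref{mert} applies.
\end{proof}

Let $q_0=\prod_{b\in\B_0}b$. By a \emph{fraction} we mean an element $\rho$ of
$q_0^{-1}\Z/\Z$. It has a unique decomposition
$\rho=\sum_{b\in\B_0}\rho^{(b)}$ with $\rho^{(b)}\in b^{-1}\Z/\Z$. For
$s\in\D_0$ put $\rho^{(s)}=\sum_{b\mid s}\rho^{(b)}$. The \emph{level} of a
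non--zero fraction is the product $r$ of those $b$ for which
$\rho^{(b)}\ne0$. We write $\rho=a/r$ with $-r/2<a\le r/2$, and set
\[
W(\rho)=\min\big(\lambda_r,\,1/|a|\big).
\]
If $r$ and its divisor $s\in\D_0$ are known, then $\rho^{(s)}$ determines $a$
modulo $s$.

Let $(\rho_1,\ldots,\rho_k)$ be non--zero fractions with sum zero. Call
$T\subset[k]$ \emph{null} if $\sum_{i\in T}\rho_i=0$. Call the tuple
\emph{paired} if $[k]$ can be split into pairs in such a way that the null sets
are exactly the unions of these pairs.

\begin{prop}\label{count}
Let $M=1+\sum_{r\in\D_0}4^{k\omega(r)}\lambda_r$. Then
\[
\sum W(\rho_1)\cdots W(\rho_k)\le L^{O(1)}M^{\frac k2-\frac18},
\]
where the sum is over all $k$--tuples of non--zero fractions which have sum
zero and are not paired.
\end{prop}

The proof uses relative greatest common divisors, as in \cite{bk}. The bound
with exponent $k/2$ will come from the chain rule for entropy applied in two
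opposite orders, in the manner of Shearer's lemma \cite{cgfs}. We then show
that only paired tuples can come close to that bound. Step~4 is an entropy
version of the counting of paths of length two in \cite{kst}.

\begin{proof}
Write $\rho_i=a_i/r_i$ as above. For $I\subset[k]$ with $|I|\ge2$, let $g_I$ be
the product of those $b$ which divide $r_i$ exactly for $i\in I$. As the sum of
the fractions is zero, no $b$ divides just one $r_i$. Thus
$r_i=\prod_{I\ni i}g_I$. Put
\[
\bg_i=(g_I)_{I\ni i},\qquad Z_i=(\bg_i,a_i),\qquad Z_P=(Z_j)_{j\in P}.
\]
Given $i$ and $P\subset[k]\setminus\{i\}$, let
$P'=[k]\setminus(P\cup\{i\})$. Split $\bg_i$ into three vectors $\bs,\bt,\bm$,
according as $I$ meets only $P$, only $P'$, or both. Let $s,t,m$ be the
products of their entries, so that $r_i=stm$. Define
\[
Y_{i,P}=(\bs,\bm,\rho_i^{(s)}),\qquad\mbox{so that}\qquad
Y_{i,P'}=(\bt,\bm,\rho_i^{(t)}).
\]
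Clearly $Y_{i,P}$ is a function of $Z_i$. It is also a function of $Z_P$,
because $\rho_i^{(s)}=-\sum_{j\in P}\rho_j^{(s)}$.

\medskip\noindent\emph{Step 1: reduction to a counting problem.}
Let $R=\prod_Ig_I$ and $Q=\exp(k\log^2(2h))$. For a given $b$ and a given set
$I$ on which the $\rho_i^{(b)}$ are non--zero, these components can be chosen
in at most $b^{|I|-1}$ ways. Also $W(\rho_i)\le h/r_i$ and
$b^{1/\log(2h)}\le e$. Hence the tuples with $R>Q$ contribute at most
\[
h^kQ^{-1/\log(2h)}\sum\frac{R^{1/\log(2h)}}{r_1\cdots r_k}
\le\prod_{b\in\B_0}\Big(1+\frac{e2^k}b\Big)\le L^{O(1)}.
\]
Discard them, as well as the tuples of weight zero. Let $A_i$ be the least
power of two with $A_i\ge1/W(\rho_i)$. Then
\[
W(\rho_i)\le2/A_i,\qquad|a_i|\le A_i,\qquad\lambda_{r_i}\ge1/A_i,\qquad
r_i\le hA_i,\qquad A_i\le2Q.
\]
Divide the tuples into $L^{O(1)}$ classes by fixing the numbers $A_i$ and
$w_i=\omega(r_i)$, the family of null sets, and, for each $(i,P)$, whether or
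not $st\le A_i$. It suffices to prove that every class $\T$ satisfies
\begin{equation}\label{goal}
|\T|\le L^{O(1)}M^{\frac k2-\frac18}A_1\cdots A_k .
\end{equation}

\medskip\noindent\emph{Step 2: passing to a regular subset.}
Say that $P$ \emph{decides} $i$ on a set of tuples if, on that set, $\rho_i$ is
a function of $Y_{i,P}$. Let $K=2+2\log|\T|$. Since $|\T|\le Q^{2k}$, we have
$K\le L^{O(1)}$. For non--empty $\T'\subset\T$, let $d(\T')$ be the number of
pairs $(i,P)$ such that $P$ decides $i$ on $\T'$. Choose $\T'$ to maximize
$|\T'|K^{d(\T')}$. Then $|\T|\le K^{k2^k}|\T'|$, so it is enough to prove
\eqref{goal} for $\T'$.

From now on the tuple is drawn uniformly from $\T'$, and ``decides'' refers to
$\T'$. If $P$ does not decide $i$, then
\begin{equation}\label{spread}
\P\big(\rho_i=\phi(Y_{i,P})\big)\le1/K\qquad\mbox{for every function }\phi.
\end{equation}
Indeed, the subset on which $\rho_i=\phi(Y_{i,P})$ is either empty or has a
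larger value of $d$ than $\T'$.

\medskip\noindent\emph{Step 3: the basic entropy bound.}
We write $\Ent$ for entropy and $\Inf$ for mutual information. The notation
$x\lesssim y$ means $x\le y+O(\log L)$. Put
\[
E_i=\log M+2\log A_i,\qquad v_i=kw_i\log2 .
\]
There are at most $A_iM4^{-kw_i}$ possible levels $r_i$, and each of them gives
at most $2^{kw_i}$ vectors $\bg_i$. Therefore
\begin{equation}\label{upper}
\Ent(\bg_i)+v_i\le\log(MA_i),\qquad\Ent(Z_i)+v_i\lesssim E_i,\qquad
\Ent(Z_i\,|\,\rho_i)\le v_i .
\end{equation}
Fix $(i,P)$, abbreviate $Y=Y_{i,P}$ and $Y'=Y_{i,P'}$, and let
\[
e(i,P)=\Ent(Z_i\,|\,Z_P)+\Ent(Z_i\,|\,Z_{P'})
\le\Ent(Z_i\,|\,Y)+\Ent(Z_i\,|\,Y').
\]

Suppose first that $st\le A_i$ on the class. By Gibbs' inequality and
\eqref{mert},
\[
\Ent(\bt)\le\E\log t+\log\sum_{\bt}\frac1t\lesssim\E\log t .
\]
Given $Y$ and $\bt$ we know $a_i$ modulo $s$, which leaves at most $3A_i/s$
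values. Hence $\Ent(Z_i\,|\,Y)\lesssim\E\log(A_it/s)$. Adding the symmetric
inequality, we get
\begin{equation}\label{casea}
e(i,P)\lesssim2\log A_i=E_i-\log M .
\end{equation}
Suppose next that $st>A_i$ on the class. Then $(Y,Y')$ determines $\bg_i$ and
the residue of $a_i$ modulo $st$. So it leaves at most three values of $Z_i$,
and
\begin{equation}\label{caseb}
e(i,P)\le2\Ent(Z_i)-\Ent(Y,Y')-\Inf(Y;Y')\lesssim\Ent(Z_i)-\Inf(Y;Y').
\end{equation}
In both cases $e(i,P)\lesssim E_i$. Let
\[
\Delta=\max_{i,P}\big(E_i-e(i,P)\big).
\]
Order $[k]$ so that, for a maximizing pair $(i,P)$, the set of predecessors of
$i$ is $P$. Let $P_j$ be the set of predecessors of $j$. The chain rule, in
this order and in the reverse one, gives
\[
2\log|\T'|=\sum_{j=1}^ke(j,P_j)\lesssim k\log M+2\sum_{j=1}^k\log A_j-\Delta .
\]
Thus \eqref{goal} will follow once we show that
\begin{equation}\label{claim}
\Delta\gtrsim\tfrac14\log M .
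\end{equation}

If \eqref{casea} applies to some $(i,P)$, then \eqref{claim} holds. So we
assume that \eqref{caseb} applies to all $(i,P)$. Then
$\Ent(Z_i)\gtrsim E_i-\Delta$, and \eqref{upper} gives $v_i\lesssim\Delta$.
Since $a_i$ takes at most $3A_i$ values and $\Ent(Z_i\,|\,\rho_i)\le v_i$, we
obtain
\begin{equation}\label{lower}
\Ent(Z_i)\gtrsim E_i-\Delta,\qquad\Ent(\bg_i)\gtrsim\log M-\Delta,\qquad
\Ent(\rho_i)\gtrsim\log M-2\Delta .
\end{equation}
If $P$ decides $i$, then $\Ent(Z_i\,|\,Z_P)\le v_i$, and hence
$\Ent(Z_i\,|\,Z_{P'})\ge E_i-\Delta-v_i$. By \eqref{upper},
\begin{equation}\label{indep}
\Inf(Z_i;Z_{P'})\lesssim\Delta\qquad\mbox{whenever $P$ decides $i$.}
\end{equation}

\medskip\noindent\emph{Step 4: one of $P$, $P'$ decides $i$.}
Suppose that for some $(i,P)$ neither does, and drop the index $i$. Let $Z^*$
be a copy of $Z$ which is conditionally independent of $Z$ given
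$Y'=(\bt,\bm,\rho^{(t)})$. The corresponding fractions $\rho=a/(stm)$ and
$\rho^*=a^*/(s^*tm)$ have the same $t$--component, and $t$ is coprime to
$ss^*m$. Therefore
\[
t\mid as^*-a^*s,
\]
and $as^*-a^*s\ne0$ unless $\rho=\rho^*$. By Lemma~\ref{div}, given
$(\bs,\bs^*,\bm)$ and given that $\rho\ne\rho^*$, the pair $(Z,Z^*)$ takes at
most $L^{O(1)}A^2$ values.

Apply \eqref{spread} to $P'$, with $\phi(Y')$ the most likely value of $\rho$
given $Y'$. This yields $\P(\rho=\rho^*)\le1/K$. The pair $(Z,Z^*)$ takes at
most $|\T|^2$ values in all, so
\[
\Ent(Z,Z^*\,|\,\bs,\bs^*,\bm)
\le\log2+\log\big(L^{O(1)}A^2\big)+\frac{2\log|\T|}K\lesssim2\log A .
\]
Since $\Ent(Z,Z^*)=2\Ent(Z)-\Ent(Y')$, we get the first of the following
inequalities, and the second is symmetric:
\[
2\Ent(Z)-\Ent(Y')\lesssim2\Ent(\bs,\bm)+2\log A,\qquad
2\Ent(Z)-\Ent(Y)\lesssim2\Ent(\bt,\bm)+2\log A .
\]
Add them, and use
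\[
\Ent(Y)+\Ent(Y')\le\Ent(Z)+\Inf(Y;Y'),\qquad
\Ent(\bs,\bm)+\Ent(\bt,\bm)\le\Ent(\bg)+\Inf(Y;Y').
\]
With \eqref{upper}, the result is
\[
3\big(\Ent(Z)-\Inf(Y;Y')\big)\lesssim2\Ent(\bg)+4\log A\le2\log M+6\log A .
\]
By \eqref{caseb}, $e(i,P)\lesssim E_i-\frac13\log M$, which proves
\eqref{claim}. We may therefore assume that for every $(i,P)$ at least one of
$P$, $P'$ decides $i$.

\medskip\noindent\emph{Step 5: finding a pairing.}
Fix $i$, and let $P$ be minimal under inclusion among the sets which decide
$i$. If $P=\emptyset$, then $\rho_i$ is constant, and \eqref{lower} gives
\eqref{claim}.

If $|P|\ge2$, split it into non--empty sets $P_1,P_2$. Neither decides $i$, so
$P_1'$ and $P_2'$ do. By \eqref{indep}, $\Inf(Z_i;Z_U)\lesssim\Delta$ for each
$U\in\{P_1,P_2,P'\}$. The vector of those $g_I$ for which $i\in I$ and
$I\cap U\ne\emptyset$ is a function of $Z_i$ and also a function of $Z_U$.
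Hence its entropy is $\lesssim\Delta$. These three vectors together determine
$\bg_i$. Thus $\Ent(\bg_i)\lesssim3\Delta$, and \eqref{lower} gives
\eqref{claim}.

So we may assume that each $i$ is decided by a singleton $\{\tau(i)\}$. Let
$j=\tau(i)$. Then $\rho_i$ is a function of $Z_j$, so
\[
\Inf(Z_i;Z_j)\ge\Ent(\rho_i)\gtrsim\log M-2\Delta .
\]
If $\tau(j)\ne i$, then \eqref{indep}, applied to $j$, bounds the left--hand
side by $\Delta+O(\log L)$, and \eqref{claim} follows. It remains to treat the
case in which $\tau$ splits $[k]$ into pairs.

\medskip\noindent\emph{Step 6: using that the tuples are not paired.}
Suppose that some pair $\{i,j\}$ of $\tau$ is not null. Write $r_i=gs$ and
$r_j=gs'$ with $g=g_{\{i,j\}}$. Let $\bs$ and $\bs'$ be the vectors $\bg_i$ and
$\bg_j$ with the entry $g$ removed. Both are functions of
$Z_{[k]\setminus\{i,j\}}$, so by \eqref{indep} each has entropy
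$\lesssim\Delta$. Since $\rho_i^{(g)}+\rho_j^{(g)}=0$ and
$\rho_i+\rho_j\ne0$, the integer $a_is'+a_js$ is a non--zero multiple of $g$.
Lemma~\ref{div} gives
\[
\Ent(Z_i,Z_j)\lesssim2\Delta+\log(A_iA_j).
\]
On the other hand, by \eqref{lower},
\[
\Ent(Z_i,Z_j)\ge\tfrac12\big(\Ent(Z_i)+\Ent(Z_j)\big)
\gtrsim\log M+\log(A_iA_j)-\Delta .
\]
Comparing the two bounds proves \eqref{claim}.

Finally, suppose that all pairs of $\tau$ are null. As the tuples are not
paired, some null set contains an index $i$ but not $j=\tau(i)$. Then $\rho_i$
is a function of $Z_{[k]\setminus\{i,j\}}$. By \eqref{indep},
$\Ent(\rho_i)\lesssim\Delta$, and \eqref{lower} gives \eqref{claim} once more.
\end{proof}

\section{Central Limit Theorem: general set--up}\label{sec:gen}

If all moduli exceed $2h$, then $S_0$ is constant, and
Proposition~\ref{reduce} already shows that $S$ is asymptotically normal
whenever $\sigma\to\infty$. In general we must also control the cumulants of
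$S_0$. Proposition~\ref{count} does this in terms of $M$, so we first compare
$M$ with the variance.

The probability that $n$ and $n'$ both survive is
\[
\prod_{b\in\B}\Big(1-\frac2b+\frac{{\bf 1}(b\mid n-n')}b\Big)
=\sum_{\substack{r\in\D\\ r\mid n-n'}}\frac1r
\prod_{b\nmid r}\Big(1-\frac2b\Big).
\]
The number of pairs $n,n'\in[h]$ with $r\mid n-n'$ equals
$h^2/r+r\{h/r\}(1-\{h/r\})$, where braces denote the fractional part. The terms
$h^2/r$ contribute $h^2\theta^2$ to $\E\,S^2$. We arrive at the formula of
Hausman and Shapiro \cite{hs},
\[
\sigma^2=\sum_{r\in\D}\Big\{\frac hr\Big\}\Big(1-\Big\{\frac hr\Big\}\Big)
\prod_{b\nmid r}\Big(1-\frac2b\Big).
\]
It implies that
\begin{equation}\label{varb}
\sigma^2\le h\theta\qquad\mbox{and}\qquad\sum_{r\in\D}\lambda_r\le12\,V .
\end{equation}
For the first inequality, bound the fractional part by $h/r$. For the second,
note that $\{h/r\}(1-\{h/r\})\ge\lambda_r/2$ and
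$\prod_{b\in\B,\,b\ge3}(1-2/b)\ge\theta^2/2$. This suffices if $2\notin\B$. If
$2\in\B$, it bounds the sum over even $r$ by $4V$, and for odd $r$ we use
$\lambda_r\le2\lambda_{2r}$.

\begin{thm}\label{main}
Let $L$ be defined by \eqref{defL}.

{\em(a)} For every $k\ge3$ there is a constant $C$, depending only on $k$, such
that
\[
|\kappa_k(S)|\le C\big(\sigma^{-1}+V^{-1/9}\big)\sigma^k
\qquad\mbox{whenever}\quad\sigma\ge1\mbox{ and }V\ge L^C.
\]

{\em(b)} Let $(\B,h)$ run through a sequence along which
\begin{equation}\label{hyp}
\frac{\log V}{\log L}\to\infty .
\end{equation}
Then the conditions $h\theta\to\infty$, $\sigma\to\infty$ and
\begin{equation}\label{clt}
\frac{S-h\theta}\sigma\stackrel d\to{\cal N}(0,1)
\end{equation}
are equivalent. When they hold, all moments in \eqref{clt} converge.
\end{thm}

\begin{proof}
(a) Let $\xi$ be uniform modulo $q_0$, and write $e(x)=e^{2\pi ix}$. Expanding
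each indicator ${\bf 1}(b\nmid\xi+n)$ in additive characters, we represent
$S_0-\E\,S_0$ as $\sum_{\rho\ne0}c(\rho)e(\rho\xi)$. For $\rho=a/r$ of level
$r$,
\[
c(\rho)=\frac{(-1)^{\omega(r)}}r
\prod_{\substack{b\in\B_0\\ b\nmid r}}\Big(1-\frac1b\Big)\sum_{n=1}^he(n\rho).
\]
The last sum has modulus at most $r/(2|a|)$. Its modulus is also at most
$r\lambda_r$, because the sum over any $r$ consecutive integers vanishes. Hence
$|c(\rho)|\le W(\rho)$.

Let $3\le j\le k$. By multilinearity,
\[
\kappa_j(S_0)=\sum_{\rho_1,\ldots,\rho_j\ne0}c(\rho_1)\cdots c(\rho_j)
\sum_{\cal P}(-1)^{|{\cal P}|-1}(|{\cal P}|-1)!,
\]
where $\cal P$ runs over the partitions of $[j]$ into null sets. The inner sum
is $O(1)$, and it is empty unless $\rho_1+\ldots+\rho_j=0$. For a paired tuple
it runs over all partitions of the set of $j/2\ge2$ pairs. It then equals
$\sum_{\pi\subset j/2}D_\pi$, which is zero by \eqref{ident}. So
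Proposition~\ref{count} gives $|\kappa_j(S_0)|\le L^{O(1)}M^{j/2-1/8}$, where
$M=1+\sum_{r\in\D_0}z^{\omega(r)}\lambda_r$ and $z=4^j$.

If $r\le2h$, then $\omega(r)\le u$. If $r>2h$, write $r=r'r''$, where $r'$ is
the shortest initial product of the factors of $r$ which exceeds $2h$. Then
$\omega(r')\le u+1$ and $\lambda_r=h/r=\lambda_{r'}/r''$. Using \eqref{mert},
and \eqref{varb} for $\B_0$, we get
\[
M\le1+z^{u+1}\sum_{r'\in\D_0}\lambda_{r'}
\sum_{r''\in\D_0}\frac{z^{\omega(r'')}}{r''}\le L^{O(1)}(1+\sigma_0^2).
\]
By \eqref{varlow} and $\sigma\ge1$ we have
$1+\sigma_0^2\le2\sigma^2/\theta_1^2$, and $\sigma^2/\theta_1^2=\theta_0^2V$.
Therefore
\[
\theta_1^j|\kappa_j(S_0)|\le L^{O(1)}\sigma^j(\theta_0^2V)^{-1/8}
\le L^{O(1)}\sigma^jV^{-1/8}\le\sigma^jV^{-1/9},
\]
provided that $C$ is large enough. Now apply Proposition~\ref{reduce}.

(b) Assume that $h\theta\to\infty$. If $\theta_1\le\frac12$, then
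$\sigma^2\ge h\theta/4$ by \eqref{varlow}. If $\theta_1>\frac12$, then
$\sigma^2=\theta^2V\ge VL^{-O(1)}$. In view of \eqref{hyp},
$\sigma\to\infty$.

Assume that $\sigma\to\infty$. Since \eqref{hyp} forces $V\to\infty$, part (a)
shows that all cumulants of $(S-h\theta)/\sigma$ of order at least $3$ tend to
zero. This gives convergence of moments, and hence \eqref{clt}.

The remaining implications do not use \eqref{hyp}. If $\sigma$ is bounded along
a subsequence, then by Chebyshev's inequality $S$ has an atom of mass bounded
away from zero, which rules out \eqref{clt}. Finally, $\sigma\to\infty$ implies
$h\theta\to\infty$ by \eqref{varb}.
\end{proof}

\begin{rem}\label{use}
Since $u!\le2h$, we have $\log L\ll\log h/\log\log h$ as $h\to\infty$. Thus
\eqref{hyp} holds if $V\gg h^\eps$ for a fixed $\eps>0$, and more generally if
$\log V\cdot\log\log h/\log h\to\infty$.

A convenient lower bound for $V$ is the following. Suppose that $\B$ has $m$
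elements in $(Y/2,Y]$, where $Y>2$. Let $j$ be the least integer with
$(Y/2)^j>2h$, and suppose that $j\le m$. Every product $r$ of $j$ of these
elements satisfies $2h<r\le2^jhY$, so $\lambda_r\ge2^{-j}/Y$. By \eqref{varb},
\begin{equation}\label{vlow}
V\ge\frac1{12\,Y}\Big(\frac m{2j}\Big)^j .
\end{equation}
\end{rem}

\section{Applications}\label{sec:appl}

We apply Theorem~\ref{main} to reduced residues for a general modulus, to
integers without small prime factors, and to $\B$--free integers. In each case
\eqref{hyp} is checked by means of Remark~\ref{use}. The condition
$h\theta\to\infty$ is always necessary for \eqref{clt}, so only sufficiency
needs proof.

\subsection{Reduced residues for an arbitrary modulus}

Let $\B$ be the set of prime factors of $q$. Then $S$ is the number of integers
coprime to $q$ in $(x,x+h]$, with $x$ uniform modulo $q$, and
$\theta=\varphi(q)/q$. We denote Euler's constant by $\gamma$.

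\begin{thm}\label{general}
Fix $\eps\in(0,e^{-\gamma})$. Let $q$ and $h\ge3$ vary so that
\[
\log\log h\le(e^{-\gamma}-\eps)\frac q{\varphi(q)} .
\]
Then \eqref{clt} holds if and only if $h\varphi(q)/q\to\infty$.
\end{thm}

\begin{proof}
Assume that $h\theta\to\infty$, so that $h\to\infty$. Constants may depend on
$\eps$. Let $Y_0=(\log h)^{1+\eps}$. By Mertens' theorem,
$\prod_{p\le Y_0}(1-1/p)^{-1}\sim(1+\eps)e^\gamma\log\log h$. By assumption,
$q/\varphi(q)\ge(1-\eps)^{-1}e^\gamma\log\log h$. Since $(1+\eps)(1-\eps)<1$,
there is a constant $c>0$ such that, for large $h$,
\[
\sum_{p\mid q,\ p>Y_0}\frac1p\ge c .
\]
If the primes $p>2h$ contribute at least $c/2$ to this sum, then $V\gg h$ by
\eqref{varb}.

Otherwise, as $\sum_ii^{-2}$ converges, there is a power of two
$Y\in(Y_0,4h]$ such that $q$ has $m\gg Y/\log^2Y$ prime factors in $(Y/2,Y]$.
Take $j$ as in Remark~\ref{use}. Then $j\ge2$, $Y^j\ge h$ and
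$j\ll\log h\le Y^{1/(1+\eps)}$. Thus $m/(2j)\ge Y^\delta$ for large $h$, where
$\delta=\eps/(2+2\eps)$. If $j\ge2/\delta$, then \eqref{vlow} gives
$V\gg Y^{\delta j-1}\ge h^{\delta/2}$. If $j<2/\delta$, it gives
$V\gg Y^{j-1}(\log Y)^{-2j}\gg h^{1/3}$. In all cases \eqref{hyp} holds.
\end{proof}

The constant $e^{-\gamma}$ cannot be increased. Indeed, for
$h=q=\prod_{p\le y}p$ we have $\log\log h\sim e^{-\gamma}q/\varphi(q)$ and
$h\theta\to\infty$, but $S$ is constant.

\subsection{Integers without small prime factors}

\subsubsection{Averaging over a full period}

Let $q=\prod_{p\le y}p$, so that $\theta\asymp1/\log y$. For
$y\ge(2+\eps)\log h$, the size of $\sigma^2$ is described in \cite{g}. The
assumption of the next theorem is equivalent to $h=q^{o(1)}$.

\begin{thm}\label{primorial}
Let $h\ge2$ and $y/\log h\to\infty$. Then \eqref{clt} holds if and only if
$h/\log y\to\infty$. In that case all moments converge.
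\end{thm}

\begin{proof}
Assume that $h/\log y\to\infty$, and apply \eqref{vlow} with
$Y=\min(y,\log^2h)$. Here $\log Y\asymp\log\log h$, $m\gg Y/\log Y$ and
$j\asymp\log h/\log\log h$. Therefore $m/j\gg Y/\log h\to\infty$, and
\[
\log V\ge j\log\frac m{2j}-O(\log\log h).
\]
It follows that $\log V\cdot\log\log h/\log h\to\infty$.
\end{proof}

When $\log h\asymp y$ we have $\log V=O(u)$. The factors $L^{O(1)}$ in
Proposition~\ref{count} then outweigh the saving $M^{1/8}$, and our argument
gives no conclusion.

\subsubsection{Averaging up to $X$}

Let $x$ be uniform on $[X]$, and let $S_X$ be the number of integers in
$(x,x+h]$ with no prime factor $p\le y$. We keep $S$, $\theta$ and $\sigma$
from Theorem~\ref{primorial}.

\begin{thm}\label{rough}
Let $v=\log X/\log y$. Assume that
\[
\frac y{\log h}\to\infty,\qquad\frac h{\log y}\to\infty,\qquad
\frac{v\log v}{\log h}\to\infty .
\]
Then $(S_X-h\theta)/\sigma\stackrel d\to{\cal N}(0,1)$, and all moments
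converge.
\end{thm}

\begin{proof}
We use the fundamental lemma of sieve theory \cite[Theorem~6.12]{fi}, in the
form recorded in \cite[Section~1]{g}. Fix $k$, let $n_1,\ldots,n_k\in[h]$, and
let $\nu_p$ be the number of residue classes which they occupy modulo $p$. For
$s$ large in terms of $k$, the number of $x\in[X]$ such that no $x+n_i$ has a
prime factor $p\le y$ is
\[
X\prod_{p\le y}\Big(1-\frac{\nu_p}p\Big)\big(1+O(s^{-s/2})\big)
+O\Big(\sum_{d\le y^s}\mu^2(d)\,k^{\#\{p\,:\,p\mid d\}}\Big).
\]
Take $s=v/2$ and sum over $n_1,\ldots,n_k$. We obtain
\[
\E\,S_X^k-\E\,S^k\ll h^k\big(s^{-s/2}+X^{-1/3}\big).
\]
The assumptions imply that $h=X^{o(1)}$. This is clear if $v\ge\log^2h$.
Otherwise $\log v\le2\log y$ for large $h$, so $\log X\ge\frac12v\log v$. Hence
the right--hand side above is smaller than every negative power of $h$. The
moments of $S_X-h\theta$ and $S-h\theta$ therefore differ by $o(1)$, and the
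result follows from Theorem~\ref{primorial}.
\end{proof}

\subsection{$\B$--free integers}

Finally, let $\B$ be a fixed infinite set of pairwise coprime integers $b\ge2$
with $\sum_b1/b<\infty$. An integer is $\B$--free if no $b\in\B$ divides it.
For $x$ uniform on $[X]$ and $X\to\infty$, the number of $\B$--free integers in
$(x,x+h]$ converges in law to $S$. The results of \cite{gmr} include a
functional limit theorem, but they require the semigroup generated by $\B$ to
have a well--defined growth exponent in $(0,1)$. For \eqref{clt}, a lower bound
on the growth of $\B$ is enough.

\begin{thm}\label{bfree}
Suppose that for some $\alpha\in(0,1)$ and all large $x$, the set $\B$ has at
least $x^\alpha$ elements not exceeding $x$. Then \eqref{clt} holds as
$h\to\infty$, and all moments converge.
\end{thm}

\begin{proof}
Constants may depend on $\B$ and $\alpha$. Let $x=h^{\alpha/4}$. Some interval
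$(Y/2,Y]$ with $Y\le2x$ contains $m\gg x^\alpha/\log x$ elements of $\B$. Since
$Y\ge m$, the integer $j$ of Remark~\ref{use} is bounded. For large $h$ we also
have $m\ge Y^{\alpha/2}$. By \eqref{vlow},
$V\gg Y^{j\alpha/2}/Y\gg h^{\alpha/4}$, so \eqref{hyp} holds. As $\theta>0$ is
fixed, $h\theta\to\infty$, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
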